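\documentclass[11pt]{article}
\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ElDiag}{\mathrm{ElDiag}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\LT}{\mathscr{L}_T}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\qcr}[1]{\ulcorner #1 \urcorner}
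\newcommand{\set}[2]{\{ #1 \mid #2 \}}

\title{Defining arbitrary sets from satisfaction classes and truth predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wcisło proved that every subset of a countable recursively saturated model of Peano Arithmetic is definable from a suitable full satisfaction class. We prove the same for every resplendent model, whatever its cardinality, and more generally for every model with a full satisfaction class that violates internal induction. For regular classes, that is, for truth predicates, the theorem extends to all saturated models, but it fails in some chronically resplendent models of cardinality $\aleph_1$. We also determine which finite extensions $P$ of the compositional theory $\CT^-$ can be imposed on the truth predicate. If $M$ is countable and recursively saturated, or saturated, then every subset of $M$ is definable without parameters in an expansion satisfying $P$ if and only if $P+\Th(M)$ has a model whose elements are told apart by formulae of bounded complexity. This condition holds for $\Sigma_n$-induction whenever that theory is consistent with $\Th(M)$. It fails for some conservative $P$, which answers a question of Wcisło in the negative.
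\end{abstract}

\section{Introduction}

A full satisfaction class on a model $M$ of Peano Arithmetic, $\PA$, evaluates all formulae of $M$, including the nonstandard ones, in accordance with Tarski's clauses. Kotlarski, Krajewski, and Lachlan \cite{kkl} constructed such classes on all countable recursively saturated models, and Enayat and Visser \cite{ev} later found a model-theoretic construction. The clauses leave a great deal undetermined. One way to measure this freedom is to ask how much information about $M$ can be stored in a satisfaction class.

Kossak \cite{kossak} showed that a partial inductive satisfaction class can make a countable recursively saturated model minimal. Wcisło \cite{wcislo} proved that an arbitrary subset of such a model is definable without parameters from some full satisfaction class. His proof stores the set in the failures of compositionality for long blocks of quantifiers, treating one element at a time in a construction of length $\omega$. Abdul-Quader and Łełyk \cite{al} subsequently described the subsets of countable recursively saturated models which arise from several specific pathologies of this kind.

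Two problems are left open in Section 4 of \cite{wcislo}. The first is whether the theorem holds for uncountable models, for instance for chronically resplendent ones. The second comes from the conjecture that pathologies are always flexible enough for such coding. It asks whether the class can be required to satisfy any given finite extension $P$ of the truth theory $\CT^-$ which is conservative over $\PA$. In this article, we settle both problems.

We first show that every subset of every resplendent model is definable without parameters from a full satisfaction class. It is enough that the model carries one full satisfaction class which violates internal induction (Theorem \ref{th_main}). The proof treats all elements simultaneously, by storing the set in assignments to nonstandardly many variables. This method does not give regular classes, which are the ones corresponding to truth predicates, and the loss is unavoidable. For regular classes the theorem holds in all saturated models (Corollary \ref{cor_saturated}), but it fails in a chronically resplendent model of cardinality $\aleph_1$, already for a subset of $\omega$ (Theorem \ref{th_chronic}).

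As for the second problem, we characterise the finite extensions $P$ of $\CT^-$, conservative or not, for which the theorem holds (Theorem \ref{th_criterion}). The only obstruction is that $P$ may force the existence of indiscernible pairs of elements at every level of complexity. It follows that the truth predicate can be made $\Sigma_n$-inductive whenever the model admits a $\Sigma_n$-inductive truth predicate at all, so the familiar pathologies are not needed. They are not sufficient either: every $P$ has a finite extension with the same arithmetical consequences for which the theorem fails in every model (Theorem \ref{th_counter}). What remains true for all $P$ is that we can define any subset of $\omega$ and, in a model of true arithmetic, any bounded set (Theorem \ref{th_low}).

\section{Preliminaries}

\subsection{Arithmetic}

For models of $\PA$ and the formalisation of syntax, see \cite{kaye} and \cite{hp}. We write $\tuple{x,y}$ for Cantor's pairing function and nest longer tuples to the left. By $(s)_i$ we mean the $i$-th term of the sequence coded by $s$, and by $\num{x}$ the numeral for $x$. Relations are identified with sets by means of pairing. A \df{cut} is a nonempty initial segment closed under successor, possibly the whole model. By $\LT$ we mean the arithmetical language with an additional unary predicate $T$. The theory $\Th(M)$ and the diagram $\ElDiag(M)$ always refer to the arithmetical language.

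\begin{definition}
A structure is \df{resplendent} if it expands to a model of every recursive theory, with finitely many parameters, which is consistent with its elementary diagram. It is \df{chronically resplendent} if the expansions can be chosen resplendent. We call a model $M\models\PA$ \df{ample} if it is either countable and recursively saturated, or saturated.
\end{definition}

\begin{lemma}\label{lem_ample}
Let $M$ be ample, let $U$ be a recursive $\LT$-theory, and let $q(\bar x)$ be a set of fewer than $|M|$ formulae of $\LT$ with parameters from $M$. If $U\cup q\cup\ElDiag(M)$ is consistent, then $q$ is realised in some expansion $(M,T)\models U$.
\end{lemma}
\begin{proof}
Countable recursively saturated models are resplendent \cite[Chapter 15]{kaye}. Let $M$ be saturated of cardinality $\kappa$. Every subset of $\omega$ is coded in $M$, so $\kappa>\aleph_0$. Every function into $M$ from a subset of $M$ of size less than $\kappa$ has the form $x\mapsto(s)_x$, so $\kappa^{<\kappa}=\kappa$. Let $X$ be the set of parameters of $q$. Then $U\cup q$, together with the arithmetical type of $X$, has a saturated model of cardinality $\kappa$. Its arithmetical reduct is isomorphic to $M$ over $X$.
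\end{proof}

\subsection{Satisfaction classes}

An \df{assignment} for a formula $\phi$ of $M$ is a coded function whose domain includes the set $\FV(\phi)$ of free variables of $\phi$. By $\alpha[v\mapsto x]$ we mean the assignment which sends $v$ to $x$ and otherwise equals $\alpha$.

\begin{definition}
A \df{full satisfaction class} on $M$ is a set $S$ of pairs $(\phi,\alpha)$, where $\phi$ is an arithmetical formula of $M$ and $\alpha$ is an assignment for it, such that for all formulae and all appropriate assignments:
\begin{itemize}
\item $S(s=t,\alpha)$ holds iff $s$ and $t$ have the same value under $\alpha$.
\item $S(\cdot,\alpha)$ commutes with $\neg$, $\vee$, and $\wedge$.
\item $S(Qv\,\psi,\alpha)\equiv Qx\,S(\psi,\alpha[v\mapsto x])$ for $Q\in\{\exists,\forall\}$.
\item $S(\phi,\alpha)$ depends only on the restriction of $\alpha$ to $\FV(\phi)$. (Locality.)
\end{itemize}
A formula $\phi(v)$ of $M$ with one free variable \df{$S$-defines} the set of $x$ such that $S(\phi,\{v\mapsto x\})$. We say that $S$ satisfies \df{internal induction} if $M$ is the only $S$-definable set which contains $0$ and is closed under successor.
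\end{definition}

Locality is automatic in presentations which use sentences with constants, or assignments defined exactly on the free variables. It is not demanded in \cite{wcislo}, so our classes are also full satisfaction classes in the sense of that paper.

\begin{definition}
The $\LT$-theory $\CT^-$ consists of $\PA$, with induction for arithmetical formulae only, and finitely many further axioms. They say that $T$ holds only of arithmetical sentences, that it evaluates closed equations correctly, that it commutes with the connectives, that $T(Qv\,\psi)\equiv Qx\,T\psi(\num x)$, and that $T\phi(\bar s)\equiv T\phi(\bar t)$ whenever $\bar s,\bar t$ are sequences of closed terms with the same values. A \df{finite extension} of $\CT^-$ is a theory obtained from it by adding finitely many $\LT$-sentences.
\end{definition}

If $(M,T)\models\CT^-$, then substituting numerals for the free variables turns $T$ into a full satisfaction class. The classes obtained in this way are the \df{regular} ones of \cite{wcislo}. A regular class and its truth predicate are definable from each other without parameters. We will use the following two theorems.

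\begin{theorem}[Wcisło {\cite[Section 4]{wcislo}}]\label{th_wcislo}
If $M\models\PA$ is countable and recursively saturated, then every $A\subseteq M$ is definable without parameters in some $(M,T)\models\CT^-$.\footnote{The theorem is stated there for full satisfaction classes, and the classes constructed are regular. We use it only in Corollary \ref{cor_saturated}.}
\end{theorem}

\begin{theorem}[Smith]\label{th_smith}
Let $M\models\PA$ be nonstandard.
\begin{enumerate}
\item If $X\subseteq M$ and $(M,X)$ is countable and recursively saturated, then $X$ is $S$-definable for some full satisfaction class $S$ on $M$.
\item If $(M,T)\models\CT^-$ and $s\in M$, then $\set{n\in\omega}{(s)_n\in T}$ belongs to the standard system of $M$.
\end{enumerate}
\end{theorem}

The first part is \cite[Theorem 3.3]{smith}. The second is a consequence of \cite[Theorem 2.19]{smith}; see \cite[Section 2]{al} and \cite[Section 4]{kw}.

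We measure the complexity of $\LT$-formulae without counting purely arithmetical quantification.

\begin{definition}
An $\exists_0$ formula, or a $\forall_0$ formula, is a Boolean combination of arbitrary arithmetical formulae and formulae $T(t)$. An $\exists_{m+1}$ formula is a possibly empty block of existential quantifiers followed by a $\forall_m$ formula. The $\forall_{m+1}$ formulae are defined dually. An $\LT$-structure $N'$ is an \df{$m$-extension} of $N$ if $N\subseteq N'$ and every $\exists_m$ sentence with parameters which is true in $N$ is true in $N'$.
\end{definition}

Except when speaking of codes, we apply these names also to formulae which are equivalent over $\PA$ to ones of the indicated form. Any $m$-extension is elementary for arithmetical formulae. By the usual induction on formulae, the union of a chain of $m$-extensions is an $m$-extension of each of its members.

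\begin{lemma}\label{lem_sat}
For every $m\geq1$ there is an $\exists_m$ formula $\Sat_m(e,x)$ such that $\CT^-\vdash\forall x\,(\Sat_m(\qcr{\phi},x)\equiv\phi(x))$ for every $\exists_m$ formula $\phi(x)$.
\end{lemma}
\begin{proof}
Let $\phi(x)$ be $\exists\bar y_1\forall\bar y_2\ldots Q\bar y_m\,\psi$, where $\psi$ is $\exists_0$. Given a value of $x$ and codes $z_1,\ldots,z_m$ of values for the blocks $\bar y_i$, substitute the corresponding numerals in $\psi$. Then replace each $T(t)$ with the value of $t$ if this value is an arithmetical sentence, and with $0\neq0$ otherwise. Call the resulting arithmetical sentence $h(\qcr{\phi},x,\bar z)$. The function $h$ is definable in $\PA$, and for each standard $\phi$ the theory $\CT^-$ proves that this sentence is in $T$ iff $\psi$ holds of the given values. Put
\[
\Sat_m(e,x):=\exists z_1\forall z_2\ldots Qz_m\,T(h(e,x,\bar z)).
\]
The quantifier needed to express the value of $h$ can be absorbed into the last block.
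\end{proof}

\section{Full satisfaction classes and definability}

In this section, we remove countability from Wcisło's theorem. The argument makes no direct use of saturation.

\begin{theorem}\label{th_main}
Let $M\models\PA$ be a model of any cardinality which has a full satisfaction class violating internal induction. Then for every $A\subseteq M$ there is a full satisfaction class $S$ on $M$ such that $A$ is definable in $(M,S)$ without parameters. The defining formula depends neither on $M$ nor on $A$.
\end{theorem}

We will construct two classes which can disagree only on formulae with very many free variables, and let the assignment decide which of the two is used.

\begin{proof}
Let $S^*$ be a full satisfaction class and let $\xi(v)$ be a formula which $S^*$-defines a set $X\neq M$ containing $0$ and closed under successor. Following Solovay's method of shortening cuts, put
\[
J=\set{x}{\forall y\leq x\ (y\in X)},\qquad I=\set{x}{\forall y\in J\ (x+y\in J)}.
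\]
Then $I$ is a proper cut closed under addition. Write down its definition in $(M,X)$ without using the variable $v$, and replace each $t\in X$ with $\exists v\,(v=t\wedge\xi)$. By locality and finitely many applications of the compositional clauses, the resulting formula $\iota(w)$ $S^*$-defines $I$. Hence the sentence
\[
\iota_r:=\exists w\,(w=\num r\wedge\iota)
\]
is true according to $S^*$ iff $r\in I$.

Fix $c\notin I$. For $z\in M$, let $\mu_z$ be the atomic formula
\[
v_0+\ldots+v_z=v_0+\ldots+v_z,
\]
and let $\neg^e\mu_z$ be this formula preceded by $e$ negations. For a formula $\phi$, let $r(\phi)$ be the number of $i\leq c$ such that $v_i\notin\FV(\phi)$. Call $\phi$ \df{wide} if $r(\phi)\in I$, and \df{narrow} otherwise. If $\psi$ is a direct subformula of $\phi$, then $r(\psi)\geq r(\phi)-1$. Thus direct subformulae of narrow formulae are narrow.

If $\phi$ is not atomic and $f$ is a map on formulae, let $\phi\{f\}$ be the result of replacing each direct subformula $\psi$ of $\phi$ with $f(\psi)$. By recursion in $M$, we define two arithmetically definable maps. In each definition the first applicable case is used.
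\[
f_0(\phi)=\begin{cases}
0=0&\text{if $\phi=\neg^e\mu_z$ for some $z$ and even $e$,}\\
0\neq0&\text{if $\phi=\neg^e\mu_z$ for some $z$ and odd $e$,}\\
\phi&\text{if $\phi$ is atomic,}\\
\phi\{f_0\}&\text{otherwise;}
\end{cases}
\]
\[
f_1(\phi)=\begin{cases}
\iota_e&\text{if $\phi=\neg^e\mu_c$ with $e$ even,}\\
\neg\iota_e&\text{if $\phi=\neg^e\mu_c$ with $e$ odd,}\\
\phi&\text{if $\phi$ is atomic,}\\
(\iota_{r(\phi)}\wedge\phi\{f_1\})\vee(\neg\iota_{r(\phi)}\wedge f_0(\phi))&\text{otherwise.}
\end{cases}
\]
By induction in $M$, we have $\FV(f_j(\phi))\subseteq\FV(\phi)$. For an assignment $\alpha$ for $\phi$, let $S_j(\phi,\alpha)$ hold iff $S^*(f_j(\phi),\alpha)$.

Both $S_0$ and $S_1$ are local and correct on atomic formulae. The set $S_0$ satisfies the negation clause for the formulae $\neg^{e+1}\mu_z$ by definition, and it inherits all other clauses from $S^*$. So it is a full satisfaction class. Since the formulae $\neg^e\mu_c$ are wide, $S_1$ agrees with $S_0$ on all narrow formulae. It therefore satisfies the compositional clauses for these formulae. It satisfies the clause for $\neg^{e+1}\mu_c$, because $e\in I$ iff $e+1\in I$. For any other wide nonatomic $\phi$, we have $S_1(\phi,\alpha)\equiv S^*(\phi\{f_1\},\alpha)$, which gives the clause for $\phi$. So $S_1$ is a full satisfaction class as well.

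Now fix $A\subseteq M$. For an assignment $\alpha$ and $a\in M$, let $n_a(\alpha)$ be the number of $i\leq c$ such that $\alpha(v_i)$ is undefined or different from $a$. Let $j(\alpha)=1$ if $n_a(\alpha)\in I$ for some $a\in A$, and let $j(\alpha)=0$ otherwise. We set
\[
S=\set{(\phi,\alpha)}{(\phi,\alpha)\in S_{j(\alpha)}}.
\]
Passing from $\alpha$ to $\alpha[v\mapsto x]$ changes each $n_a(\alpha)$ by at most one, so it does not change $j(\alpha)$. Hence each instance of a compositional clause for $S$ is an instance of the same clause for $S_0$ or for $S_1$. To check locality, suppose that $\alpha$ and $\beta$ agree on $\FV(\phi)$. If $\phi$ is narrow, then $S$ agrees with $S_0$ on $\phi$. If $\phi$ is wide, then $|n_a(\alpha)-n_a(\beta)|\leq r(\phi)\in I$ for all $a$. Since $I$ is closed under addition, $j(\alpha)=j(\beta)$. In both cases $S(\phi,\alpha)\equiv S(\phi,\beta)$. Thus $S$ is a full satisfaction class.

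Finally, let $\alpha_{z,a}$ be the assignment with domain $\{v_0,\ldots,v_z\}$ and constant value $a$. We claim that
\[
a\in A\quad\text{iff}\quad(M,S)\models\exists z\,\neg S(\neg^{2z}\mu_z,\alpha_{z,a}).
\]
If $a\in A$, then $j(\alpha_{c,a})=1$, and $z=c$ is a witness because $2c\notin I$. If $a\notin A$, then $n_{a'}(\alpha_{z,a})=c+1$ for all $a'\in A$ and all $z$. So $j(\alpha_{z,a})=0$, and $S_0$ makes $\neg^{2z}\mu_z$ true.
\end{proof}

\begin{corollary}\label{cor_resplendent}
Let $M\models\PA$ be resplendent. For every $A\subseteq M$ there is a full satisfaction class $S$ such that $A$ is definable in $(M,S)$ without parameters. In particular, $M$ has a full satisfaction class $S$ such that $(M,S)$ is rigid.
\end{corollary}
\begin{proof}
Take a countable recursively saturated $(M_0,X)$, where $M_0\equiv M$ and $X$ is a proper cut. By Theorem \ref{th_smith}(1), the sentence saying that $S$ is a full satisfaction class which violates internal induction is consistent with $\Th(M)$. It has no parameters, so it is consistent with $\ElDiag(M)$. By resplendence, Theorem \ref{th_main} applies to $M$. For the last claim, let $A$ be a well-ordering of $M$.
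\end{proof}

\section{Truth theories and definability}

We now turn to truth predicates and ask which additional axioms they may be required to satisfy.

\begin{definition}
A model $N\models\CT^-$ is \df{boundedly discernible} if there is $m\in\omega$ such that no two distinct elements of $N$ satisfy the same parameter-free $\exists_m$ formulae.
\end{definition}

\begin{theorem}\label{th_criterion}
Let $M$ be ample and let $P$ be a finite extension of $\CT^-$. The following are equivalent.
\begin{enumerate}
\item Every $A\subseteq M$ is definable without parameters in some $(M,T)\models P$.
\item There is a single parameter-free formula which defines every $A\subseteq M$ in some $(M,T)\models P$.
\item Some model of $P+\Th(M)$ has a linear ordering of its universe, definable without parameters, in which every nonempty parametrically definable set has a least element.
\item Some model of $P+\Th(M)$ is boundedly discernible.
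\end{enumerate}
In particular, \textnormal{(1)} depends only on $P$ and on the theory of the ample model $M$.
\end{theorem}

The main step is the following lemma, whose proof occupies Section \ref{sec_coding}. Its first part will be used in Section \ref{sec_aut}. We call $a\in M$ \df{low} if no nonstandard element of $[0,a]$ is arithmetically definable in $M$ without parameters.

\begin{lemma}[Coding Lemma]\label{lem_coding}
Let $M$ be ample, let $P$ be a finite extension of $\CT^-$, and let $N\models P+\Th(M)$ be a model in which $\omega$ is definable without parameters.
\begin{enumerate}
\item There is a parameter-free formula $\delta(x)$ such that for every low $a\in M$, every $A\subseteq\omega\cup[0,a]$ is defined by $\delta$ in some $(M,T)\models P$.
\item If $N$ is boundedly discernible, there is such a formula which works for all $A\subseteq M$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th_criterion}]
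Clearly (2) implies (1). Applying (1) to a well-ordering of $M$ gives (3).

Suppose that $N$ and $\prec$ witness (3). Choose $m\geq1$ such that $\prec$ and all axioms of $P$ are $\exists_m$. For each $\forall_m$ formula $\pi(y,\bar x)$, let $f_\pi(\bar x)$ be the $\prec$-least $y$ such that $N\models\pi(y,\bar x)$, if there is one. Let $K$ be the closure of the empty set under these partial functions, including the nullary ones. Since a block of variables can be coded by one variable, the Tarski--Vaught argument shows that $K$ and $N$ satisfy the same $\exists_{m+1}$ sentences with parameters from $K$. In particular, $K\models P+\Th(M)$. The graph of $f_\pi$ is defined by the $\forall_{m+1}$ formula
\[
\pi(y,\bar x)\wedge\forall z\,(z\prec y\rightarrow\neg\pi(z,\bar x)),
\]
so this formula also defines the restriction of $f_\pi$ in $K$. Every element of $K$ is the value of a closed term built from the $f_\pi$. Quantifying existentially over the values of the subterms, we obtain an $\exists_{m+2}$ definition of that element in $K$. Thus $K$ witnesses (4).

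Suppose that $N$ and $m\geq1$ witness (4). Consider the formula
\[
\exists x,y\,\big(x\neq y\wedge\forall i<e\,(\Sat_m(i,x)\equiv\Sat_m(i,y))\big).
\]
It holds of every standard $e$ by the pigeonhole principle, and of no nonstandard $e$ by discernibility. So it defines $\omega$ in $N$, and Lemma \ref{lem_coding}(2) gives (2).
\end{proof}

\begin{corollary}\label{cor_saturated}
Let $M\models\PA$ be saturated. Then every $A\subseteq M$ is definable without parameters from a regular full satisfaction class on $M$.
\end{corollary}
\begin{proof}
By Theorem \ref{th_wcislo}, condition (1) of Theorem \ref{th_criterion} holds for $P=\CT^-$ and a countable recursively saturated model of $\Th(M)$. Hence it holds for $M$.
\end{proof}

Let $\CT_n$ be $\CT^-$ with induction for the $\Sigma_n$ formulae of $\LT$. Here $\Sigma_n$ and $\Pi_n$ refer to the usual hierarchy built over bounded formulae. These theories are finite extensions of $\CT^-$. Indeed, $\Delta_0$-induction amounts to the statement that every bounded part of $T$ is coded, and the higher levels are handled by partial truth definitions, as for $\mathrm{I}\Sigma_n$ \cite[Chapter I]{hp}. Already $\CT_1$ proves that truth commutes with arbitrary blocks of quantifiers and with arbitrary disjunctions, so the coding of \cite{wcislo} is not available in its models.

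\begin{corollary}\label{cor_ctn}
Let $M$ be ample and let $n\in\omega$. If $M$ has an expansion to a model of $\CT_n$, then every $A\subseteq M$ is definable without parameters in some $(M,T)\models\CT_n$.
\end{corollary}
\begin{proof}
We verify (4) by the classical method of definable elements, due to Paris and Kirby and to Lessan; see \cite[Chapter 10]{kaye}. Let $N\models\CT_n+\Th(M)$. The least number principle for $\Pi_n$ formulae holds in $N$. Let $K$ be the closure of the empty set under the least witness functions for these formulae. Their graphs are $\Pi_{n+1}$. As in the proof of Theorem \ref{th_criterion}, $K$ is a $\Sigma_{n+1}$-elementary substructure of $N$ and all its elements are $\Sigma_{n+2}$-definable in $K$.

By means of $T$, the least witness of any arithmetical formula is $\Sigma_1$-definable in $N$ from the parameters of that formula. So $K$ is arithmetically elementary in $N$. The truth axioms are $\Pi_2$ and the induction axioms of $\CT_n$ involving $T$ are $\Pi_{n+2}$, so $K\models\CT_n+\Th(M)$. In $K$, any bounded formula is equivalent to an $\exists_2$ formula, which says that some code of a sufficiently long initial part of $T$ has a certain arithmetical property. Hence every element of $K$ has an $\exists_{n+4}$ definition.
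\end{proof}

Full induction cannot be required here, since it makes $\omega$ undefinable. On the other hand, the usual ordering witnesses (3) in any model of full induction. This gives the next corollary.

\begin{corollary}
Let $M$ be ample and let $P$ be a finite extension of $\CT^-$. If $P+\Th(M)$ is consistent with induction for all $\LT$-formulae, then every $A\subseteq M$ is definable without parameters in some $(M,T)\models P$.
\end{corollary}

We have not determined whether the bound on complexity in (4) is needed.

\begin{question}
Do the conditions of Theorem \ref{th_criterion} hold whenever $P+\Th(M)$ has a pointwise definable model?
\end{question}

\section{Truth theories and automorphisms}\label{sec_aut}

We now show that one additional axiom, with no new arithmetical consequences, can exclude all rigid countable models. Taking $P=\CT^-$ below gives a negative answer to the question from \cite{wcislo}, even if parameters are allowed.\footnote{If ``finite theory'' is read as ``finitely axiomatised,'' start instead with any finitely axiomatised conservative $P\supseteq\CT^-$.}

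\begin{theorem}\label{th_counter}
For every finite extension $P$ of $\CT^-$ there is an $\LT$-sentence $\sigma$ with the following properties.
\begin{enumerate}
\item $P+\sigma$ and $P$ have the same arithmetical consequences.
\item In no model of $P+\sigma$ is a well-ordering of the universe definable with parameters.
\item Every countable model of $P+\sigma$ has a nontrivial automorphism fixing any given element.
\end{enumerate}
\end{theorem}

The proof uses existentially universal models. Their homogeneity, and the definability of $\omega$ in existentially closed models of arithmetic, are classical; see Hirschfeld and Wheeler \cite{hw}. We adapt these facts to $P$ and express the homogeneity by a single sentence.

Fix $m\geq1$ such that all axioms of $P$ are $\exists_m$. Then $m$-extensions of models of $P$ are models of $P$. Call $N\models P$ \df{rich} if it has the following two properties.
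\begin{itemize}
\item If a set of $\exists_m$ formulae in one variable, with finitely many parameters from $N$, is realised in an $m$-extension of $N$, then it is realised in $N$.
\item $N$ is nonstandard, and each of its nonstandard elements has more than $2^{\aleph_0}$ predecessors.
\end{itemize}
By the diagonal lemma, choose a formula $\nu(x)$ which provably in $\PA$ says:
\begin{quote}
There are $d<x$ and an $\exists_m$ formula $\psi$ such that $d$ is a $P$-proof of $\forall y\,(\psi(y)\rightarrow\neg\nu(y))$ and $\Sat_m(\psi,x)$ holds.
\end{quote}
Note that $\nu$ is $\exists_m$.

\begin{lemma}\label{lem_rich}
Every model of $P$ has a rich $m$-extension. In every model of $P$, the formula $\nu$ fails for all standard elements. In a rich model, it holds for all nonstandard elements.
\end{lemma}
\begin{proof}
We build a chain $(N_i)_{i<\omega}$ of $m$-extensions starting with the given model. Given $N_i$, list all sets of $\exists_m$ formulae in one variable with finitely many parameters from $N_i$. Go through the list, passing to an $m$-extension which realises the current set whenever this is possible, and taking unions at limits. Let $N_{i+1}$ be a $(2^{\aleph_0})^+$-saturated elementary extension of the result. The union of the $N_i$ is rich.

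If $x$ is standard and $\nu(x)$ holds in a model of $P$, then the witnesses $d$ and $\psi$ are standard. So $\psi(x)$ is true and $d$ is a genuine proof, which yields $\neg\nu(x)$, a contradiction.

Let $N$ be rich. If an $\exists_m$ sentence $\phi(a)$ is false in $N$, then it is false in all $m$-extensions of $N$. By compactness we obtain:
\begin{equation}\label{eq_max}
\begin{gathered}
\text{if $\phi$ is $\exists_m$ and $N\models\neg\phi(a)$, then there is an $\exists_m$ formula $\psi$}\\
\text{such that $N\models\psi(a)$ and $P\vdash\forall y\,(\psi(y)\rightarrow\neg\phi(y))$.}
\end{gathered}
\end{equation}
If $a$ were nonstandard and $N\models\neg\nu(a)$, then \eqref{eq_max} would provide a formula $\psi$ and a standard proof $d<a$ witnessing $\nu(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_counter}]
Let
\[
E(x,y):=\forall e\,\big(\neg\nu(e)\rightarrow(\Sat_m(e,x)\equiv\Sat_m(e,y))\big).
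\]
By Lemma \ref{lem_rich}, in any model of $P$ the relation $E(x,y)$ implies that $x$ and $y$ satisfy the same $\exists_m$ formulae. In a rich model the converse holds as well, since each $\Sat_m(\num e,x)$ is $\exists_m$. Let $\sigma$ be the conjunction of $\exists c\,\nu(c)$ and the following two sentences:
\begin{gather}
\forall x,y,x'\,\big(E(x,y)\rightarrow\exists y'\,E(\tuple{x,x'},\tuple{y,y'})\big),\label{eq_forth}\\
\forall p,c\,\big(\nu(c)\rightarrow\exists x,y<c\,(x\neq y\wedge E(\tuple{p,x},\tuple{p,y}))\big).\label{eq_move}
\end{gather}

We check that $\sigma$ holds in every rich model $N$. The first conjunct follows from Lemma \ref{lem_rich}, and \eqref{eq_move} holds because there are only $2^{\aleph_0}$ sets of $\exists_m$ formulae. For \eqref{eq_forth}, suppose that $E(x,y)$, and let $q$ be the set of $\exists_m$ formulae true of $\tuple{x,x'}$. For every $\phi\in q$, the $\exists_m$ statement $\exists z\,\phi(\tuple{x,z})$ transfers from $x$ to $y$. Hence $q(\tuple{y,z})$ is realised in an elementary extension of $N$, and so by some $y'\in N$. By \eqref{eq_max}, every $\exists_m$ formula outside $q$ is refuted in $P$ by a member of $q$. Thus $\tuple{y,y'}$ satisfies exactly the $\exists_m$ formulae in $q$, as required. Since every model of $P$ has a rich $m$-extension, (1) follows.

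Now consider any model of $P+\sigma$. A finite map $x_i\mapsto y_i$, $i\leq n$, such that $E(\tuple{x_0,\ldots,x_n},\tuple{y_0,\ldots,y_n})$ preserves all quantifier-free formulae. By \eqref{eq_forth} and the symmetry of $E$, these maps form a back-and-forth system. They are therefore elementary, and in a countable model they extend to automorphisms. Together with \eqref{eq_move}, this proves (3).

For (2), we show more: if $\nu(c)$ holds, then no well-ordering of $[0,c)$ is definable with parameters. Otherwise, let $p$ code both $c$ and the parameters. Let $x$ be the least element, in the well-ordering, for which there is $y\neq x$ with $E(\tuple{p,x},\tuple{p,y})$. It exists by \eqref{eq_move}. Then $x$ is definable from $p$, although a different element has the same type over $p$. This is impossible.
\end{proof}

We can now identify the intervals on which the coding is possible for all finite extensions of $\CT^-$.

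\begin{theorem}\label{th_low}
Let $M$ be ample and let $a\in M$.
\begin{enumerate}
\item If $a$ is low and $P$ is any finite extension of $\CT^-$ consistent with $\Th(M)$, then every $A\subseteq\omega\cup[0,a]$ is definable without parameters in some $(M,T)\models P$.
\item If $a$ is not low, then there are a finite extension $P$ of $\CT^-$ consistent with $\Th(M)$ and a set $A\subseteq[0,a]$ which is not definable with parameters in any $(M,T)\models P$.
\end{enumerate}
\end{theorem}

Thus (1) always covers the subsets of $\omega$. If $M$ is a model of true arithmetic, it covers all bounded sets.

\begin{proof}
By Lemma \ref{lem_rich}, the theory $P+\Th(M)$ has a model in which $\neg\nu$ defines $\omega$. So (1) follows from Lemma \ref{lem_coding}(1).

For (2), let $t\leq a$ be nonstandard and definable, and let $c$ be the largest number with $\tuple{c,c}\leq t$. It is also nonstandard and definable. Take $\nu$ and $\sigma$ as above for the theory $\CT^-$, and let $P=\CT^-+\sigma+\nu(c)$, where $c$ is replaced with its definition. Since $\CT^-$ is conservative over $\PA$, there is a rich model of $\CT^-+\Th(M)$, and it satisfies $P$. Let $A\subseteq[0,a]$ code a well-ordering of $[0,c)$. The last paragraph of the previous proof shows that $A$ is as required.
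\end{proof}

\section{Regular classes in chronically resplendent models}

In this section, we show that the class in Corollary \ref{cor_resplendent} cannot always be regular, and that saturation in Corollary \ref{cor_saturated} cannot be weakened to chronic resplendence. The argument takes place in ZFC.

\begin{theorem}\label{th_chronic}
Every completion of $\PA$ has a chronically resplendent model $M$ of cardinality $\aleph_1$ such that some $A\subseteq\omega$ is not definable, even with parameters, in any $(M,T)\models\CT^-$.
\end{theorem}

We find $M$ inside an $\omega$-model of set theory obtained by iterating generic ultrapowers over stationary sets. This technique goes back to Hutchinson \cite{hutchinson} and is closely related to omitting types in stationary logic \cite{bkm}. For stationary sets of countable sets, see \cite[Chapter 8]{jech}.

Let $\lambda=\beth_{\omega_1}$. We use the following facts about special models \cite[Section 5.1]{ck}. Every complete countable theory with infinite models has a special model of cardinality $\lambda$, which is unique up to isomorphism and $\aleph_1$-saturated. Reducts of special models are special, and so are their expansions by finitely many constants.

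Let $M^*$ be a special model of the given completion with universe $\lambda$. Let $\chi$ be a sufficiently large regular cardinal, and let $V_0\preceq(H(\chi),\in)$ be countable with $M^*\in V_0$. Fix $A\subseteq\omega$ with $A\notin V_0$. Call an elementary extension $V$ of $V_0$ \df{good} if all its natural numbers are standard and $A$ is not among its subsets of $\omega$. Such a $V$ need not be well-founded, but it contains all recursive sets and is correct about satisfaction and consistency for recursive languages. By $M^V$ we mean the model $M^*$ as computed in $V$.

\begin{lemma}\label{lem_ultra}
Every countable good $V$ has a countable good elementary extension $V'$ containing a function on $\omega$ whose values are exactly the elements of $M^V$.
\end{lemma}
\begin{proof}
All set-theoretic notions in this proof are taken in the sense of $V$. Let $Y$ be the set of countably infinite subsets of $M^*$. Since $V$ is countable, we can build externally a descending $\omega$-sequence of stationary subsets of $Y$ such that each of the following requirements is met by some member $Z$ of the sequence.
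\begin{enumerate}
\item[(a)] Given $f\colon Y\to\omega$ in $V$, the function $f$ is constant on $Z$.
\item[(b)] Given $f\in V$ with $f(y)\in y$ for all $y\in Y$, the function $f$ is constant on $Z$.
\item[(c)] Given $f\colon Y\to\mathcal P(\omega)$ in $V$, there is $n$ such that for all $y\in Z$ we have $n\in f(y)$ iff $n\notin A$.
\end{enumerate}
Indeed, any stationary $Z$ can be shrunk to meet (a) by countable completeness of the club filter, and to meet (b) by the pressing down lemma. For (c), let $Z_n=\set{y\in Z}{n\in f(y)}$. The set $B=\set{n}{Z_n\text{ is stationary}}$ belongs to $V$, so it differs from $A$. If $n\in B\setminus A$, pass to $Z_n$. If $n\in A\setminus B$, pass to $Z\setminus Z_n$.

By (a), the sequence generates an ultrafilter on the subsets of $Y$ in $V$. Its members are stationary, so it contains all clubs. Let $V'$ be the corresponding ultrapower of $V$, formed from the functions in $V$ with domain $Y$. Łoś's theorem holds by choice and collection in $V$, so $V\preceq V'$. By (a) and (c), $V'$ is good. The identity function represents a set which is countable in $V'$. This set contains every $x\in M^V$, since $\set{y\in Y}{x\in y}$ is a club, and it has no other elements by (b). Take any enumeration of it in $V'$.
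\end{proof}

\begin{proof}[Proof of Theorem \ref{th_chronic}]
Iterate Lemma \ref{lem_ultra}, taking unions at limits, to obtain an elementary chain $(V_\xi)_{\xi<\omega_1}$ of countable good models. Its union $V$ is good. The model $M=M^V$ is the union of the continuous chain of countable models $M_\xi=M^{V_\xi}$. This chain is strictly increasing, since $V_{\xi+1}$ regards $M_\xi$ as countable and $M^*$ as uncountable. So $|M|=\aleph_1$.

Let $\mathscr K$ be the class of structures for recursive languages which $V$ regards as special of cardinality $\lambda$. Let $K\in\mathscr K$, and let $\Theta$ be a recursive theory with parameters $\bar a$ which is consistent with the complete theory of $(K,\bar a)$. In $V$, take a special model of cardinality $\lambda$ of the union of these two theories. By uniqueness, its reduct is isomorphic to $(K,\bar a)$. Hence $K$ has an expansion in $\mathscr K$ satisfying $\Theta$. It follows that all members of $\mathscr K$, including $M$, are chronically resplendent.

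Suppose that $A$ is definable in $(M,T)\models\CT^-$ from a parameter $p$. Choose $\xi<\omega_1$ such that $p\in M_\xi$ and $(M_\xi,T\cap M_\xi)\preceq(M,T)$. There is a function $g\in V$ on $\omega$ which enumerates $M_\xi$. Since $V$ regards $M^*$ as $\aleph_1$-saturated, there is $s\in M$ with $(s)_n=g(n)$ for all $n\in\omega$. By Theorem \ref{th_smith}(2), the set $\set{n\in\omega}{g(n)\in T}$ is coded in $M$, so it belongs to $V$. Consequently, the structure $(M_\xi,T\cap M_\xi)$ belongs to $V$. But $A$ is definable in that structure, so $A$ belongs to $V$, a contradiction.
\end{proof}

\section{Proof of the Coding Lemma}\label{sec_coding}

It remains to prove Lemma \ref{lem_coding}. We will define a finite sequence of labels which can be prolonged by any label we wish without disturbing the true $\exists_k$ sentences. The required predicate $T$ will be a limit of truth predicates in which the successive labels approximate $A$.

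The sequence is a variant of Woodin's universal algorithm \cite{woodin,be}. Versions of that algorithm for partially elementary extensions are due to Hamkins \cite{ham18} and to Blanck, and Hamkins \cite{ham22} used towers of such extensions to build pointwise definable models. In our setting, the arithmetical model must stay fixed, and induction for formulae containing $T$ is available only on a cut.

\subsection{An auxiliary theory}

Fix $M$, $P$, and $N$ as in Lemma \ref{lem_coding}, and let $I(x)$ define $\omega$ in $N$. We prove both parts together. For part (1), let $Z(x)$ be $I(x)$ and let $m=1$. For part (2), let $Z(x)$ be $x=x$ and let $m\geq1$ witness that $N$ is boundedly discernible. Put
\[
\epsilon(x,b):=\Sat_{m+1}(b,x).
\]
Let $U$ be the recursive theory consisting of $P$ and the following axioms.
\begin{itemize}
\item $I$ is a cut.
\item Every nonempty subset of $I$ which is $\LT$-definable with parameters has a least element. (The least number scheme.)
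\item If $x_1,\ldots,x_r$ satisfy $Z$ and $y_1,\ldots,y_s$ are different from all $x_i$, then there are at least two $b\in I$ such that $\bigwedge_i\epsilon(x_i,b)\wedge\bigwedge_j\neg\epsilon(y_j,b)$. (The separation scheme, for $r,s\in\omega$.)
\end{itemize}
Then $N\models U$. For the last scheme, observe that in $N$ some Boolean combination of $\exists_m$ formulae holds of all $x_i$ and of no $y_j$. It is equivalent to infinitely many $\exists_{m+1}$ formulae, whose codes can serve as $b$.

\begin{lemma}\label{lem_theta}
There is a formula $\theta(x)$, provably in $\PA$ satisfied by at most one element, such that $U+\Th(M)+\exists x\,\theta(x)$ is consistent, and in every model of $U$ any element satisfying $\theta$ is a nonstandard element of $I$.
\end{lemma}
\begin{proof}
Let $\Pr(d,s)$ say that $d$ is a $U$-proof of $\psi\rightarrow s$ for some arithmetical sentence $\psi$ with $T\psi$. By the diagonal lemma, take $\gamma$ such that
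\[
\PA\vdash\gamma\equiv\neg\exists d\,(I(d)\wedge\Pr(d,\qcr{\gamma})).
\]
In a model of $U$, no standard $d$ satisfies $\Pr(d,\qcr{\gamma})$, since such a $d$ would make $\gamma$ both true and false. Applied to $N$, this shows that $U+\Th(M)\nvdash\gamma$. Let $\theta(x)$ say that $x$ is the least $d\in I$ with $\Pr(d,\qcr{\gamma})$. Such an element exists in every model of $U+\neg\gamma$.
\end{proof}

We call the values of a coded function its \df{labels}, and we read its entries in decreasing order of arguments. For a coded function $u$, let $u_{>d}$ be its restriction to the arguments greater than $d$. We write $w\sqsubseteq u$ if $u$ is a coded function and $w$ is its restriction to the arguments $\geq e$, for some $e$. We say that $u$ is a \df{one-step extension of $w$ with label $b$} if $u=w\cup\{(d,b)\}$ for some $d$ smaller than all arguments of $w$. All these notions are arithmetical. Put
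\begin{align*}
\In(x,w,u)&:=\forall d,b\,\big((d,b)\in u\setminus w\rightarrow\epsilon(x,b)\big),\\
\Out(x,w,u)&:=\forall d,b\,\big((d,b)\in u\setminus w\rightarrow\neg\epsilon(x,b)\big).
\end{align*}
Fix $k\geq1$ such that all axioms of $P$ and the formulae $I$, $\theta$, $\epsilon$, $\neg\epsilon$, $\In$, and $\Out$ are $\exists_k$.

\subsection{Records}

Using the diagonal lemma, we define three formulae $\Ch$, $\Cor$, and $F$. The first two mention only the code of $F$.
\begin{itemize}
\item $\Ch(c,d,w,b)$ says that $b\in I$ and that for some $\exists_k$ formula $\phi$, the number $d$ is a $U$-proof of $\forall x\,(\phi(x)\rightarrow\neg F(x))$ and $\Sat_k(\phi,\tuple{c,w,b})$ holds.
\item $\Cor(c,e,u)$ says that $e\leq c$, that $u$ is a coded function with $\dom(u)\subseteq[e,c)$, and that the following holds for every $d\in[e,c)$. If $d\in\dom(u)$, then $u(d)$ is the least $b$ such that $\Ch(c,d,u_{>d},b)$. If $d\notin\dom(u)$, then there is no such $b$.
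\item $F(\tuple{c,w,b})$ says that some one-step extension $u$ of $w$ with label $b$ satisfies $\Cor(c,0,u)$.
\end{itemize}
The formula $\Ch$ is $\exists_k$, so $\Cor$ is $\forall_{k+1}$. If $\Cor(c,0,u)$ holds, we call $u$ a \df{record} below $c$.

\begin{lemma}\label{lem_record}
\leavevmode
\begin{enumerate}
\item In any $\LT$-structure satisfying $\PA$, if $\Cor(c,e,u)$ and $\Cor(c,e',u')$ hold and $e'\leq e$, then $u\sqsubseteq u'$.
\item In any model of $U$, there is a unique record below each $c\in I$.
\item Let $K\models U$, let $b,c\in I^K$ with $c$ nonstandard, and let $u$ be the record below $c$ in $K$. Then $K$ has a $k$-extension $K'\models U$ in which the record below $c$ is a one-step extension of $u$ with label $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We show that $u$ and $u'$ agree on $[e,c)$. Otherwise, by arithmetical induction, there is a largest $d\in[e,c)$ at which they differ. Then $u_{>d}=u'_{>d}$, and the definition of $\Cor$ forces them to agree at $d$.

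(2) Uniqueness follows from the proof of (1). Since $\Cor(c,c,\emptyset)$ holds, the least number scheme gives a least $e$ such that $\Cor(c,e,u)$ holds for some $u$. Suppose that $e>0$. If no $b$ satisfies $\Ch(c,e-1,u,b)$, then $\Cor(c,e-1,u)$ holds. Otherwise there is a least such $b$, since all of them lie in $I$, and $\Cor(c,e-1,u\cup\{(e-1,b)\})$ holds. Both cases contradict the choice of $e$.

(3) We first show that $\dom(u)$ has no standard elements. Otherwise, let $d$ be its least element and let $z=\tuple{c,u_{>d},u(d)}$. Then $u$ witnesses $F(z)$. But $\Ch(c,d,u_{>d},u(d))$ holds and $d$ is standard. So there is a standard formula $\phi$ such that $K\models\phi(z)$ and $U\vdash\forall x\,(\phi(x)\rightarrow\neg F(x))$, a contradiction.

It suffices to show that $U+F(\tuple{c,u,b})$ is consistent with the set of $\exists_k$ sentences with parameters which are true in $K$. Suppose that it is not. Take a finite conjunction of these sentences and quantify existentially over the parameters other than $\tuple{c,u,b}$. This gives an $\exists_k$ formula $\phi$ true of $\tuple{c,u,b}$ in $K$, together with a standard $U$-proof $d$ of $\forall x\,(\phi(x)\rightarrow\neg F(x))$. Then $d<c$, and $u_{>d}=u$ by the previous paragraph. Hence $\Ch(c,d,u_{>d},b)$ holds in $K$. It follows that $d\in\dom(u)$, which we have excluded.
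\end{proof}

\subsection{The construction}

Let $R(u):=\exists c,e\,(\theta(c)\wedge\Cor(c,e,u))$. The defining formula will be
\[
\delta(x):=\exists w\,\big(R(w)\wedge\forall u\,(R(u)\rightarrow\In(x,w,u))\big).
\]

\begin{proof}[Proof of Lemma \ref{lem_coding}]
In part (1), fix a low $a$ and $A\subseteq\omega\cup[0,a]$. In part (2), fix $A\subseteq M$ and let $a=0$. In either case, all elements of $A$ satisfy $Z$ in every expansion of $M$ to a model of $U+I(a)$.

The theory $U+\exists x\,\theta(x)+I(a)+\ElDiag(M)$ is consistent. Indeed, let $\psi(x)$ be a parameter-free arithmetical formula true of $a$. Its least witness is definable and at most $a$, so it is a standard number $n$. Any model of $U+\Th(M)+\exists x\,\theta(x)$ satisfies $\psi(n)\wedge I(n)$, and compactness applies. By Lemmas \ref{lem_ample} and \ref{lem_record}(2), we obtain $T_0\subseteq M$ and $c,u_0\in M$ such that
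\[
(M,T_0)\models U+\theta(c)+I(a)+\Cor(c,0,u_0).
\]
By Lemma \ref{lem_theta}, $c$ is nonstandard, and it lies in $I$ in every model of $U+\theta(c)$.

\medskip
\noindent\emph{The approximations.}
Let $\kappa=|M|$. Enumerate $M$ as $(a_\xi)_{\xi<\kappa}$, and the $\exists_k$ sentences with parameters from $M$ as $(\phi_\xi)_{\xi<\kappa}$. By recursion on $\xi<\kappa$, we choose $T_\xi\subseteq M$ and $u_\xi\in M$. Once $T_\xi$ is chosen, we form a set $p_\xi$ of $\exists_k$ sentences as follows. For each $\eta\leq\xi$ such that $(M,T_\xi)\models\phi_\eta$, we put $\phi_\eta$ into $p_\xi$. If this sentence has the form $\exists x\,\psi(x)$, we also put in one instance of $\psi$ which is true in $(M,T_\xi)$.

We require that $(M,T_\xi)$ satisfy $U+\theta(c)+I(a)+\Cor(c,0,u_\xi)$ and, for every $\eta<\xi$:
\begin{enumerate}
\item[(i)] all sentences in $p_\eta$;
\item[(ii)] $u_\eta\sqsubseteq u_\xi$ and $u_\eta\neq u_\xi$;
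\item[(iii)] $\In(a_\eta,u_\eta,u_\xi)$ if $a_\eta\in A$, and $\Out(a_\eta,u_\eta,u_\xi)$ if $a_\eta\notin A$;
\item[(iv)] $u_\xi\not\sqsubseteq a_\eta$.
\end{enumerate}
Apart from $U$, these are fewer than $\kappa$ formulae in the unknown $u_\xi$. In particular, they are finitely many if $\kappa=\aleph_0$. By Lemma \ref{lem_ample} and compactness, it is enough to satisfy them in some model of $U+\ElDiag(M)$, with (i)--(iv) restricted to a given finite set $D$ of indices $\eta<\xi$.

If $\xi$ is a limit ordinal, we use $(M,T_\zeta)$ and $u_\zeta$ for some $\zeta<\xi$ above $D$. Let $\xi=\zeta+1$. By the separation scheme in $(M,T_\zeta)$, there are two elements $b\in I$ such that
\[
(M,T_\zeta)\models\epsilon(a_\eta,b)\quad\text{iff}\quad a_\eta\in A,\qquad\text{for all }\eta\in D.
\]
At most one one-step extension $w$ of $u_\zeta$ satisfies $w\sqsubseteq a_\zeta$. Choose $b$ as above and different from the new label of $w$, if there is such a $w$. By Lemma \ref{lem_record}(3), $(M,T_\zeta)$ has a $k$-extension $K'\models U$ whose record $u'$ below $c$ is a one-step extension of $u_\zeta$ with label $b$.

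The model $K'$ satisfies $\ElDiag(M)$, $\theta(c)$, $I(a)$, and (i), since all these sentences are $\exists_k$. Clearly $u'$ satisfies (ii). Condition (iii) holds for the entries of $u_\zeta$ because $\In$ and $\Out$ are $\exists_k$, and it holds for the new entry because $\epsilon$ and $\neg\epsilon$ are $\exists_k$. Condition (iv) holds for $\eta=\zeta$ by the choice of $b$ and arithmetical elementarity. For $\eta<\zeta$, it follows from $u_\zeta\not\sqsubseteq a_\eta$ and the transitivity of $\sqsubseteq$. This completes the recursion.

\medskip
\noindent\emph{The limit.}
Say that a sentence is \df{eventually true} if it holds in $(M,T_\xi)$ for all sufficiently large $\xi<\kappa$. If $\phi_\eta$ holds at some stage $\xi\geq\eta$, then by (i) it holds at all later stages. So every $\exists_k$ sentence is eventually true or eventually false. By (i) again, an eventually true $\exists_k$ sentence of the form $\exists x\,\psi(x)$ has an eventually true instance. Let $T$ be the set of $x\in M$ such that $T(x)$ is eventually true.

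We claim that an $\exists_k$ sentence holds in $(M,T)$ iff it is eventually true. We argue by induction on the length of the quantifier prefix. For $\exists_0$ sentences, the claim is immediate. For $\exists x\,\psi(x)$, it follows from the induction hypothesis and the existence of eventually true instances. If the sentence begins with a universal quantifier, then the prenex form of its negation is an $\exists_k$ sentence with a prefix of the same length, to which the previous case applies.

It follows that $(M,T)\models P+\theta(c)$, and that every eventually true $\forall_{k+1}$ sentence holds in $(M,T)$.

\medskip
\noindent\emph{The definition of $A$.}
Let $d_\xi=\min(\dom(u_\xi)\cup\{c\})$. For $\zeta\geq\xi$, the function $u_\xi$ is the restriction of the record $u_\zeta$ to $[d_\xi,c)$. So the $\forall_{k+1}$ sentence $\Cor(c,d_\xi,u_\xi)$ is eventually true, and $(M,T)\models R(u_\xi)$. Conversely, suppose that $(M,T)\models R(u)$, and let $u=a_\eta$. By Lemma \ref{lem_record}(1), $u$ and $u_{\eta+1}$ are comparable under $\sqsubseteq$, and by (iv) we must have $u\sqsubseteq u_{\eta+1}$. Thus every element satisfying $R$ is contained in $u_\xi$ for all sufficiently large $\xi$.

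Let $a_\eta\in A$. For each $u$ satisfying $R$, condition (iii) shows that $\In(a_\eta,u_\eta,u)$ is eventually true, so it holds in $(M,T)$. Hence $w=u_\eta$ witnesses $\delta(a_\eta)$.

Let $a_\eta\notin A$, and let $w$ satisfy $R$. Choose $\xi>\eta$ with $w\sqsubseteq u_\xi$. By (iii), the sentence $\Out(a_\eta,u_\eta,u_{\xi+1})$ is eventually true, so it holds in $(M,T)$. By (ii), $u_{\xi+1}$ has an entry which belongs neither to $u_\eta$ nor to $w$. This entry refutes $\In(a_\eta,w,u_{\xi+1})$. Hence $\delta(a_\eta)$ fails, and $\delta$ defines $A$ in $(M,T)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al} A. Abdul-Quader and M. Łełyk, Pathologies in satisfaction classes, \emph{Annals of Pure and Applied Logic} 175 (2024); arXiv:2303.18069.

\bibitem{bkm} J. Barwise, M. Kaufmann, and M. Makkai, Stationary logic, \emph{Annals of Mathematical Logic} 13 (1978), 171--224.

\bibitem{be} R. Blanck and A. Enayat, Marginalia on a theorem of Woodin, \emph{Journal of Symbolic Logic} 82 (2017), 359--374.

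\bibitem{ck} C. C. Chang and H. J. Keisler, \emph{Model Theory}, third edition, North-Holland, 1990.

\bibitem{ev} A. Enayat and A. Visser, New constructions of satisfaction classes, in \emph{Unifying the Philosophy of Truth}, Springer, 2015, 321--335.

\bibitem{hp} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{ham18} J. D. Hamkins, The modal logic of arithmetic potentialism and the universal algorithm, arXiv:1801.04599.

\bibitem{ham22} J. D. Hamkins, Every countable model of arithmetic or set theory has a pointwise-definable end extension, arXiv:2209.12578.

\bibitem{hw} J. Hirschfeld and W. H. Wheeler, \emph{Forcing, Arithmetic, Division Rings}, Lecture Notes in Mathematics 454, Springer, 1975.

\bibitem{hutchinson} J. E. Hutchinson, Elementary extensions of countable models of set theory, \emph{Journal of Symbolic Logic} 41 (1976), 139--145.

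\bibitem{jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{kaye} R. Kaye, \emph{Models of Peano Arithmetic}, Oxford University Press, 1991.

\bibitem{kossak} R. Kossak, A note on satisfaction classes, \emph{Notre Dame Journal of Formal Logic} 26 (1985), 1--8.

\bibitem{kw} R. Kossak and B. Wcisło, Disjunctions with stopping conditions, \emph{Bulletin of Symbolic Logic} 27 (2021); arXiv:1810.07437.

\bibitem{kkl} H. Kotlarski, S. Krajewski, and A. H. Lachlan, Construction of satisfaction classes for nonstandard models, \emph{Canadian Mathematical Bulletin} 24 (1981), 283--293.

\bibitem{smith} S. T. Smith, Nonstandard definability, \emph{Annals of Pure and Applied Logic} 42 (1989), 21--43.

\bibitem{wcislo} B. Wcisło, Full satisfaction classes, definability, and automorphisms, \emph{Notre Dame Journal of Formal Logic} 63 (2022), 143--163. Section numbers refer to arXiv:2104.09969.

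\bibitem{woodin} W. H. Woodin, A potential subtlety concerning the distinction between determinism and nondeterminism, in \emph{Infinity: New Research Frontiers}, Cambridge University Press, 2011, 119--129.

\end{thebibliography}

\end{document}
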